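\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cl}{\mathsf c}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{A closed formula for Harish-Chandra's $C$-function and Cohn's conjecture on its determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

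\begin{abstract}
The matrix-valued $C$-function of a linear group of real rank one is computed on all $K$-types and $M$-types, including those of $Sp(n,1)$ and $F_{4(-20)}$. It is a product of two triangular operators, given by a Kummer function, and a block diagonal operator, given by a product over the roots. Its determinant on each multiplicity space is read off from the character of the $K$-type. This proves Cohn's conjecture for minimal parabolic subgroups of linear semisimple groups.
\end{abstract}

\section*{Introduction}

Let $G$ be a connected linear semisimple Lie group, and write $g=\kappa(g)a(g)n(g)$ for its Iwasawa decomposition $G=KAN$. Let $M$ be the centralizer of $A$ in $K$, and let $\bar N$ be opposite to $N$. To a finite dimensional representation $E$ of $K$ is attached Harish-Chandra's \emph{$C$-function}
\[
C_E(\nu)=\int_{\bar N}a(\bar n)^{-\nu-\rho}\,\kappa(\bar n)\,d\bar n\ \in\ \mathrm{End}_M(E),
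\]
continued meromorphically in $\nu$. It expresses the standard intertwining operator of the principal series on a $K$-type, and it governs the Eisenstein integrals at infinity. For trivial $E$ it is the Gindikin--Karpelevich function $c(\nu)$. For any $E$ it is a product of $C$-functions of groups of real rank one (see \cite{s}).

For $Spin(n,1)$ and $SU(n,1)$, restriction from $K$ to $M$ is multiplicity free, and the eigenvalues of $C_E$ are known (see Eguchi, Koizumi and Mamiuda \cite{ekm}). On $M$-fixed vectors they are known for all rank one groups (\cite{jw}, \cite{jo}). For $Sp(n,1)$ and $F_{4(-20)}$, multiplicities occur and there is a matrix to compute. Wallach \cite{w} showed that its entries are finite sums of quotients of Gamma functions, but to our knowledge no closed formula has been given.

Cohn \cite{c} proved in 1974 that the \emph{determinant} of the $C$-function is a quotient of products of Gamma functions, whose arguments are linear forms in $\nu$ plus undetermined constants. He conjectured that these constants are rational and depend linearly on the highest weights. This was verified in the multiplicity free cases in \cite{ekm}. The determinant was also computed by Tanaka \cite{t} for $SL(n,\mathbb R)$, and by Helgason \cite{h2} on $M$-fixed vectors. The closest general results are the reducibility conditions of Speh and Vogan \cite{sv}, from which rationality alone can be extracted, and the sum formula for the Jantzen filtration of a standard module announced by Barbasch and Vogan \cite{bv}. Neither is used here.

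We compute both the operator and its determinant. In rank one, embed $E$ in a finite dimensional $G$-module $F$, with projections $\Pi_j$ onto its restricted weight spaces. Theorem \ref{main} has the form
\[
C_F(\nu)=\sum_j c(\nu+j)\,\Psi^-(-\nu-j)\,Q(\nu+j)\,\Pi_j\,\Psi^+(-\nu-j).
\]
Here $\Psi^\pm$ is a Kummer function of two commuting nilpotent operators, and $Q$ is a product of one explicit $\mathfrak{sl}_2$ factor for each root of $\fn$. Theorem \ref{det} gives all the Gamma factors of the determinant, with their exponents, for each $K$-type and each $M$-type. With multiplicities, the factors are indexed by lattice points, as in Kostant's branching formula. Corollary \ref{cohn} states the linearity in Cohn's conjecture in this form.

The proofs rest on two identities. The first comes from tensoring with $F$, a device used by Cohn and by Vogan and Wallach \cite{vw} to obtain difference equations. The operator $Q$ which appears in it belongs to the theory of extremal projectors and dynamical Weyl groups (\cite{ast}, \cite{tv}, \cite{ev}), and the triangular factors are related to the boundary fusion operators of Stokman and Reshetikhin \cite{sr}. The second identity comes from the Dirac operator. It is a relation of the spectrum generating type (cf.\ \cite{boo}).

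Section 1 fixes the notation. Section 2 proves the shift identity, and Section 3 deduces the formula for the operator. Sections 4 and 5 study the determinant under tensor products with $G$-modules and with spinors. Section 6 combines them and passes to arbitrary rank. Section 7 contains examples and comments.

\section{The $C$-function in real rank one}

After passing to a finite cover, we assume that $G$ lies in a simply connected complexification. Until Theorem \ref{higher}, its Lie algebra is simple of real rank one. German letters denote complexified Lie algebras, $\theta$ is the Cartan involution, and $\fg=\fk\oplus\fp$.

Let $\alpha,2\alpha$ be the positive restricted roots, with multiplicities $m_1>0$ and $m_2\in\{0,1,3,7\}$. Put $\rho=\frac12m_1+m_2$. Define $H\in\fa$ by $\alpha(H)=1$, and let $B$ be the multiple of the Killing form with $B(H,H)=1$. Choose a real basis $(X_i)_{i\geq1}$ of $\fn$, orthonormal for $-B(\cdot,\theta\,\cdot)$, with $[H,X_i]=n_iX_i$. Set
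\[
Y_i=-\theta X_i,\qquad Z_i=\frac{X_i-Y_i}{\sqrt2}\in\fk,\qquad P_i=\frac{X_i+Y_i}{\sqrt2}\in\fp,\qquad P_0=H .
\]
Then $[X_i,Y_i]=n_iH$ and $\sum n_i=2\rho$. For $k=1,2$, let
\[
L_k^+=\sum_{n_i=k}X_i^2,\qquad L_k^-=\sum_{n_i=k}Y_i^2 .
\]
These elements commute with $\fm$. Moreover $L_1^\pm$ commutes with $L_2^\pm$, because $\fg_{2\alpha}$ is central in $\fn$. The Casimir element $\Omega=H^2+\Omega_\fm+\sum(X_iY_i+Y_iX_i)$ satisfies
\begin{equation}\label{casimir}
\Omega\equiv H^2\pm2\rho H+2L_1^\pm+2L_2^\pm \pmod{\fk\,U(\fg)} .
\end{equation}

Let $\ft$ be a Cartan subalgebra of $\fm$, defined over $\mathbb R$, and let $\fh=\ft\oplus\fa$. Linear forms on $\ft$ or $\fa$ are extended by zero to $\fh$. The positive roots of $(\fg,\fh)$ are the set $\Delta(\fn)$ of roots in $\fn$, together with a positive system for $\fm$ with half sum $\rho_\fm$. Thus $\rho_\fg=\rho\alpha+\rho_\fm$. The Weyl denominators $\prod(e^{\gamma/2}-e^{-\gamma/2})$ are written $\Delta_\fg,\Delta_\fm,\Delta_\fk$.

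Write $a(g)=\exp(t(g)H)$. For a $K$-module $E$ and $\nu\in\mathbb C$, put
\[
e_\nu(g)=e^{-(\nu+\rho)t(g)}\kappa(g)\in\mathrm{End}(E),\qquad C_E(\nu)=\int_{\bar N}e_\nu(\bar n)\,d\bar n .
\]
The integral converges for $\Re\nu>0$. By \cite[Ch.\ IV, \S6]{h1}, $d\bar n$ can be normalized so that, for trivial $E$, it equals
\begin{equation}\label{gk}
c(\nu)=\frac{\Gamma(\frac\nu2)\,\Gamma(\frac{\nu+1}2)}{\Gamma(\frac{\nu+\rho}2)\,\Gamma(\frac{\nu+1+m_1/2}2)} .
\end{equation}
Let $E^\mu$ be the space of $\fm$-highest vectors of weight $\mu$. The operator $C_E$ is determined by its restrictions to these spaces, and we set
\[
d_E(\mu,\nu)=\det\big(C_E(\nu)|_{E^\mu}\big).
\]

Let $R$ denote differentiation on the right. The smooth functions $f:G\to E$ with
\begin{equation}\label{equiv}
f(kg)=kf(g),\qquad R(\fn)f=0,\qquad R(H)f=-(\nu+\rho)f
\end{equation}
are exactly the functions $f=e_\nu(\cdot)f(e)$. Each left derivative of $e_\nu$ is $O(e^{-(\Re\nu+\rho)t})$. On $\bar N$, right derivatives are combinations of left derivatives with polynomial coefficients, and $e^{t(\bar n)}\geq\mathrm{const}\,(1+|\log\bar n|)$. For large $\Re\nu$, this justifies the differentiations and integrations by parts below. The resulting identities extend meromorphically. The word \emph{generic} means outside a countable set.

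\section{A shift identity}

Let $E$ be a $K$-module and $F$ a finite dimensional $G$-module. Let $F_j$ be the eigenspace of $H$ for the eigenvalue $j$, and $\Pi_j$ the projection onto it. Consider the generalized Verma module
\[
\cM=\cM_E(s)=U(\fg)\otimes_{U(\fm+\fa+\fn)}E\simeq U(\bar\fn)\otimes E,
\]
where $\fn$ acts on $E$ by $0$ and $H$ by $-s-\rho$. The \emph{leading term} of a vector of $\cM\otimes F$ is its component in $E\otimes F$.

For generic $s$, the contravariant form of $\cM$ is nondegenerate, so $\cM$ is coinduced from $E$ as an $\fn$-module. Hence each $v\in E\otimes F_j$ is the leading term of a unique $\fn$-invariant vector $\xi_v\in\cM\otimes F$. It has $H$-weight $j-s-\rho$ and depends rationally on $s$. The module $\cM\otimes F$ is free over $U(\bar\fn)$ on $E\otimes F$, so we may define an $\fm$-endomorphism $Q_j(s)$ of $E\otimes F_j$ by
\begin{equation}\label{defQ}
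\xi_v\equiv Q_j(s)v\pmod{\bar\fn(\cM\otimes F)} .
\end{equation}
The vectors $\xi_v$ define a homomorphism
\begin{equation}\label{split}
\bigoplus_j\cM_{E\otimes F_j}(s-j)\longrightarrow\cM\otimes F .
\end{equation}
For generic $s$, the source is a sum of simple generalized Verma modules, so the map is injective. It is then bijective, because the characters agree. In particular $Q_j(s)$ is generically invertible.

\begin{proposition}[Shift identity]\label{shift}
For generic $\nu$ there is an $\fm$-endomorphism $W(\nu)$ of $E\otimes F$ such that, for $v\in E\otimes F_j$ and $s=\nu+j$,
\begin{align*}
W(\nu)v&\in v+\sum_{i>j}E\otimes F_i,\\
C_{E\otimes F}(\nu)W(\nu)v&\in(C_E(s)\otimes1)\,Q_j(s)v+\sum_{i<j}E\otimes F_i .
\end{align*}
\end{proposition}

\begin{proof}
To $\xi=ux\otimes y\in\cM_E(s)\otimes F$, with $u\in U(\fg)$ and $x\in E$, associate the function
\[
f_\xi(g)=(R(u)e_s)(g)x\otimes gy .
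\]
The map $\xi\mapsto f_\xi$ is well defined and intertwines the action of $\fg$ with $R$. Therefore $f_{\xi_v}$ satisfies \eqref{equiv} for the $K$-module $E\otimes F$. Put $W(\nu)v=f_{\xi_v}(e)$. The first assertion follows from the weight of $\xi_v$.

The integral of $f_\xi$ over $\bar N$ vanishes when $\xi\in\bar\fn(\cM\otimes F)$. By \eqref{defQ},
\begin{equation}\label{parts}
C_{E\otimes F}(\nu)W(\nu)v=\int_{\bar N}f_{\xi_v}(\bar n)\,d\bar n=\int_{\bar N}\big(e_s(\bar n)\otimes\bar n\big)\,Q_j(s)v\,d\bar n .
\end{equation}
Since $\bar n-1$ lowers the weights of $F$, the second assertion follows.
\end{proof}

\section{A closed formula for the $C$-function}

In this section $E$ is trivial in Proposition \ref{shift}, and we compute each factor.

For a positive root $\gamma$, let $(e_\gamma,\gamma^\vee,f_\gamma)$ be an $\mathfrak{sl}_2$-triple. With $(x)_k=x(x+1)\cdots(x+k-1)$, set
\[
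p_\gamma(t)=\sum_{k\geq0}\frac{(-1)^k}{k!\,(t+1)_k}\,f_\gamma^k\,e_\gamma^k .
\]
On the vector of weight $h=b-a$ in the simple $\mathfrak{sl}_2$-module of highest weight $a+b$, the Chu--Vandermonde formula gives
\begin{equation}\label{eigen}
p_\gamma(t)={}_2F_1(-a,b+1;t+1;1)=\frac{(t-b)_a}{(t+1)_a},\qquad p_\gamma(t)^{-1}=p_\gamma(h-t).
\end{equation}
Choose $h_0\in\fh$ on which all positive roots are positive. Choose $h_1$ close to $H$ such that their \emph{slopes} $\gamma(h_1)/\gamma(h_0)$ are real and distinct. Number the positive roots by decreasing slope. The first ones, $\gamma_1,\dots,\gamma_r$, are those of $\Delta(\fn)$. Define
\begin{equation}\label{Q}
Q(s)=p_{\gamma_r}\big(\langle s\alpha-\rho_\fm,\gamma_r^\vee\rangle\big)\cdots p_{\gamma_1}\big(\langle s\alpha-\rho_\fm,\gamma_1^\vee\rangle\big).
\end{equation}

\begin{lemma}\label{lemQ}
For trivial $E$, one has $Q_j(s)=Q(s)$ on $F_j^\mu$.
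\end{lemma}

\begin{proof}
Our ordering is normal: a root which is a sum of two positive roots lies between them. We use the theorem of Asherova, Smirnov and Tolstoy \cite{ast} in the following form. Let $x$ be a vector of weight $\Lambda-\rho_\fg$ in a module of category $\mathcal O$, and suppose that no $t_i=\langle\Lambda,\gamma_i^\vee\rangle$ is a negative integer. Then $p_{\gamma_1}(t_1)p_{\gamma_2}(t_2)\cdots x$, the product being over all positive roots, is a highest weight vector.

Apply this to $x=1\otimes v\in\cM\otimes F$, with $v\in F_j^\mu$ and $s$ generic. Here $\Lambda=\mu+\rho_\fm+(j-s)\alpha$. The factors belonging to $\fm$ fix $x$. Hence
\[
\xi=p_{\gamma_1}(t_1)\cdots p_{\gamma_r}(t_r)\,x
\]
is a highest weight vector, and $\xi\equiv x$ modulo $\bar\fn(\cM\otimes F)$.

Write the weights of $\cM$ as $-(s+\rho)\alpha-\eta$. We claim that, after the factors of indices $r,\dots,k$ have been applied, the result is
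\[
1\otimes p_{\gamma_k}(t_k)\cdots p_{\gamma_r}(t_r)v
\]
plus terms for which $\eta\neq0$ has slope at most that of $\gamma_k$. Indeed, the slope of such a term is strictly smaller than that of $\gamma_{k-1}$. The next factor changes $\eta$ by multiples of $\gamma_{k-1}$, which preserves this strict inequality and cannot give $\eta=0$. The new terms arising from the leading term have $\eta$ proportional to $\gamma_{k-1}$. The claim follows by induction.

Thus $\xi=\xi_{v'}$, where $v'=p_{\gamma_1}(t_1)\cdots p_{\gamma_r}(t_r)v\in F_j^\mu$, and $Q_j(s)v'=v$. Invert the product by \eqref{eigen}, noting that $(\mu+j\alpha)-\Lambda=s\alpha-\rho_\fm$.
\end{proof}

Define polynomials $\psi_k=\psi_k(s;x,y)$ in $x,y$ by $\psi_{-1}=0$, $\psi_0=1$ and
\begin{equation}\label{rec}
2k(k+s)\psi_k+x\psi_{k-1}+y\psi_{k-2}=0\qquad(k\geq1).
\end{equation}
The series $u(t)=\sum\psi_kt^k$ solves $2tu''+2(s+1)u'+(x+yt)u=0$, which reduces to Kummer's equation. So $\Psi=\sum\psi_k$ is given by
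\begin{equation}\label{kummer}
\Psi(s;x,-2z^2)=e^{-z}\,{}_1F_1\Big(\frac{s+1}2-\frac x{4z};\,s+1;\,2z\Big).
\end{equation}
Set $\Psi^\pm(s)=\Psi(s;L_1^\pm,L_2^\pm)$. On $F$ this is a finite sum, rational in $s$.

\begin{theorem}\label{main}
For every finite dimensional $G$-module $F$ and every $\mu$, the following identity holds on $F^\mu$:
\begin{equation}\label{formula}
C_F(\nu)=\sum_j c(\nu+j)\,\Psi^-(-\nu-j)\,Q(\nu+j)\,\Pi_j\,\Psi^+(-\nu-j).
\end{equation}
Every irreducible $K$-module $E$ occurs in some irreducible $F$, and $C_E$ is then the restriction of $C_F$ to $E$.
\end{theorem}

\begin{proof}
Put $\mathcal T_\pm=(\nu+H)^2+2L_1^\pm+2L_2^\pm$, acting on $F$. Let $\nu$ be generic, $v\in F_j$ and $s=\nu+j$. The scalar function $e_s$ satisfies $\Omega e_s=(s^2-\rho^2)e_s$.

The components of $\varphi(g)=g^{-1}f_{\xi_v}(g)$ are right derivatives of $e_s$. So $\varphi$ is left $K$-invariant and $\Omega\varphi=(s^2-\rho^2)\varphi$. By \eqref{equiv},
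\[
R(X_i)\varphi=-X_i\varphi,\qquad R(H)\varphi=-(\nu+\rho+H)\varphi .
\]
Evaluating \eqref{casimir} at the identity gives $\mathcal T_+W(\nu)v=s^2W(\nu)v$. This equation determines $W(\nu)v$ from its component $v$ in $F_j$. Since $(s+2k)^2-s^2=4k(k+s)$, comparison with \eqref{rec} gives
\[
W(\nu)v=\Psi^+(s)v .
\]

Next, for $y\in F_j$, let $\phi(g)=\int_{\bar N}e_s(g\bar n)\,\bar ny\,d\bar n$. This function is also left $K$-invariant, with the same eigenvalue of $\Omega$. A change of variables gives
\[
R(Y_i)\phi=-Y_i\phi,\qquad R(H)\phi=-(\nu-\rho+H)\phi .
\]
Hence $\mathcal T_-\phi(e)=s^2\phi(e)$. The highest component of $\phi(e)$ is $c(s)y$, so $\phi(e)=c(s)\Psi^-(-s)y$. Now \eqref{parts} reads
\begin{equation}\label{CW}
C_F(\nu)W(\nu)v=c(s)\,\Psi^-(-s)\,Q_j(s)v .
\end{equation}

It remains to invert $W=W(\nu)$. Let $W'=\sum_j\Pi_j\Psi^+(-\nu-j)$. The recursion \eqref{rec} gives $W'\mathcal T_+=(\nu+H)^2W'$, whereas $\mathcal T_+W=W(\nu+H)^2$. So $W'W$ commutes with $(\nu+H)^2$, and therefore preserves each $F_j$. It is also block triangular with identity diagonal blocks, so $W'W=1$. Formula \eqref{formula} follows from \eqref{CW} and Lemma \ref{lemQ}.

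Finally, $E$ occurs in some $F$ by Frobenius reciprocity, applied to $K$ inside the compact real form. The assertion about restriction is clear from the defining integral.
\end{proof}

\begin{corollary}\label{shape}
There is a function $n_E(\mu,\cdot):\mathbb C\to\mathbb Z$ with finite support such that
\begin{equation}\label{gamma}
d_E(\mu,\nu)=\prod_a\Gamma\Big(\frac{\nu+a}2\Big)^{-n_E(\mu,a)} .
\end{equation}
\end{corollary}

\begin{proof}
We may assume $E\subset F$ with $F$ irreducible. Two weights $\mu+j\alpha$ and $\mu+j_0\alpha$ of $F$ differ by an element of the root lattice, so $j-j_0\in\mathbb Z$. If $m_2>0$, then $m_2$ is odd, so $\ft$ annihilates a nonzero vector of $\fg_{2\alpha}$ and $2\alpha$ is a root. Roots are primitive in the root lattice, so $j-j_0\in2\mathbb Z$ in that case. In both cases \eqref{gk} shows that $c(\nu+j)/c(\nu+j_0)$ is rational and tends to $1$ at infinity.

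By \eqref{formula}, $C_F(\nu)/c(\nu+j_0)$ is therefore rational on $F^\mu$ and tends to the identity. Its determinant on $E^\mu$ is a quotient of two products of the same number of factors $\frac{\nu+a}2=\Gamma(\frac{\nu+a+2}2)/\Gamma(\frac{\nu+a}2)$.
\end{proof}

This recovers Cohn's theorem in rank one. The individual factors in \eqref{formula} need not preserve the $K$-types of $F$, so finding the integers $n_E(\mu,a)$ requires a further argument.

\section{The divisor of the determinant}

Let $\mathbb Z[\fh^*]$ be the group ring with basis $(e^\Lambda)_{\Lambda\in\fh^*}$, and let $\mathbb K$ be its field of fractions. For a generically invertible meromorphic family $A(\nu)$ of $\fm$-endomorphisms of $E$, define the formal sum
\[
\dv A=\Delta_\fm\sum_{\eta\in\ft^*,\ a\in\mathbb C}\ord_{\nu=-a}\det\big(A(\nu)|_{E_\eta}\big)\,e^{\eta+a\alpha},
\]
where $E_\eta$ is the weight space. By Weyl's character formula, the coefficient of $e^{\mu+\rho_\fm+a\alpha}$, for dominant $\mu$, is the order at $-a$ of the determinant on $E^\mu$.

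Put $D(E)=\dv C_E$. By Corollary \ref{shape}, $(1-e^{2\alpha})D(E)$ is a finite sum, and
\begin{equation}\label{coef}
n_E(\mu,a)=\text{the coefficient of }e^{\mu+\rho_\fm+a\alpha}\text{ in }(1-e^{2\alpha})D(E).
\end{equation}
We may thus regard $D$ as an additive map from the representation ring $\mathcal R(K)$ to $\mathbb K$. The ring $\mathcal R(G)$ of finite dimensional $G$-modules acts on $\mathcal R(K)$ by restriction, and on $\mathbb K$ through the $\fh$-character $\ch F$.

Let $\chi_E$ be the $\ft$-character of $E$. For $\gamma\in\Delta(\fn)$, set
\[
\pi_\gamma(\Lambda)=\Lambda-\frac{\langle\Lambda,\gamma^\vee\rangle}{\langle\alpha,\gamma^\vee\rangle}\,\alpha,\qquad
\tilde\gamma=\gamma-\frac{\alpha}{\langle\alpha,\gamma^\vee\rangle}.
\]
Note that $\langle\tilde\gamma,\gamma^\vee\rangle=1$. Let $\pi_\gamma$ act on $\mathbb Z[\fh^*]$ through the exponents, and define
\begin{equation}\label{sigma}
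\Sigma(E)=\sum_{\gamma\in\Delta(\fn)}\frac{\pi_\gamma(\Delta_\fm\chi_E)}{e^{\tilde\gamma}-1}\ \in\mathbb K .
\end{equation}

\begin{proposition}\label{linear}
The map $D-\Sigma:\mathcal R(K)\to\mathbb K$ is $\mathcal R(G)$-linear.
\end{proposition}

\begin{proof}
Let $\mathcal Q(\nu)=\bigoplus_jQ_j(\nu+j)$. Taking determinants on weight spaces in Proposition \ref{shift} gives
\begin{equation}\label{cocycle}
D(E\otimes F)=\ch F\cdot D(E)+\dv\mathcal Q .
\end{equation}
We compute the last term from Jantzen's determinant formula \cite{j}, which can be stated as follows. Let $r_\gamma$ be the reflection in $\gamma$, and define an additive operator $\mathcal S$ by
\[
\mathcal Se^\Lambda=\sum_{\gamma\in\Delta(\fn),\ \langle\Lambda,\gamma^\vee\rangle\in\mathbb Z_{>0}}e^{r_\gamma\Lambda}.
\]
Fix $s_0\in\mathbb C$. On each weight space of a family $\cM(s)$ of generalized Verma modules, take the order at $s_0$ of the Gram determinant of the contravariant form, in a fixed Poincar\'e--Birkhoff--Witt basis. Let $J(\cM)$ be the formal character with these coefficients, the weights being evaluated at $s_0$. Then
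\begin{equation}\label{jantzen}
\Delta_\fg\,J(\cM)=\mathcal S\big(\Delta_\fg\ch\cM(s_0)\big).
\end{equation}
For $\cM=\cM_E$, we have $\Delta_\fg\ch\cM(s_0)=x_{s_0}$, where $x_{s_0}=\Delta_\fm\chi_Ee^{-s_0\alpha}$.

Give $\cM\otimes F$ the product contravariant form. Let $u$ run over a monomial basis of $U(\bar\fn)$, and $v=x\otimes y$ over a weight basis of $E\otimes F$, with $y\in F_j$. The three bases
\[
(ux)\otimes y,\qquad u\cdot v,\qquad u\cdot\xi_{Q_j^{-1}v}
\]
are related successively by unitriangular matrices. For the last pair, \eqref{defQ} shows that $\xi_{Q_j^{-1}v}-v$ lies in $\sum_{i>j}U(\bar\fn)\cdot(E\otimes F_i)$. So the three Gram determinants agree. In the first basis, their orders are given by $\ch F\cdot J(\cM)$.

The third basis is adapted to the orthogonal decomposition \eqref{split}. An $\fn$-invariant vector is orthogonal to $\bar\fn(\cM\otimes F)$, so
\[
\big(\xi_{Q_j^{-1}v},\xi_{Q_j^{-1}v'}\big)=\big(\xi_{Q_j^{-1}v},v'\big)=\big(Q_j^{-1}v,v'\big).
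\]
The form on the $j$-th summand is therefore its standard contravariant form, composed with $1\otimes Q_j(s)^{-1}$. Compare the orders, multiply by $\Delta_\fg$ and apply \eqref{jantzen}. The contribution of $s=s_0$ to $\dv\mathcal Q$ is found to be
\[
\mathcal S(\ch F\cdot x_{s_0})-\ch F\cdot\mathcal S(x_{s_0}).
\]

For $\eta\in\ft^*$ and $m\geq1$, there is exactly one $\Lambda\in\eta+\mathbb C\alpha$ with $\langle\Lambda,\gamma^\vee\rangle=m$, and it satisfies $r_\gamma\Lambda=\pi_\gamma(\eta)-m\tilde\gamma$. Summing over $s_0$ gives
\[
\dv\mathcal Q=\sum_{\gamma\in\Delta(\fn)}\Big(\pi_\gamma(\Delta_\fm\chi_{E\otimes F})-\ch F\cdot\pi_\gamma(\Delta_\fm\chi_E)\Big)\sum_{m\geq1}e^{-m\tilde\gamma}.
\]
Multiplication by $\prod_\gamma(e^{\tilde\gamma}-1)$ turns this into an identity of finite sums. Hence $\dv\mathcal Q=\Sigma(E\otimes F)-\ch F\cdot\Sigma(E)$ in $\mathbb K$, and \eqref{cocycle} completes the proof.
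\end{proof}

\section{An identity from the Dirac operator}

At most one positive root $\beta$ vanishes on $\ft$. Since $\fk\simeq\fm\oplus\fn$ as $\ft$-modules, it exists exactly when $K$ and $G$ have the same rank. We assume this throughout the section. Then $\beta\in\{\alpha,2\alpha\}$ and $\dim\fp$ is even.

Choose $X_1$ in the root space of $\beta$. We identify the Cartan subalgebra $\ft\oplus\mathbb CZ_1$ of $\fk$ with $\fh$, by the identity on $\ft$ and $iZ_1\mapsto H$. Every $\fk$-module $E$ considered below then has a character $\ch E\in\mathbb Z[\fh^*]$. The identification is a Cayley transform, so this agrees with the previous notation on $G$-modules. The involution $\theta$ acts on $\mathbb K$, fixing $\ft^*$ and sending $\alpha$ to $-\alpha$.

Let $S=S^+\oplus S^-$ be the spin module of $\fp$. Let $\cl_a=\cl(P_a)$ denote Clifford multiplication, with $\cl_a^2=1$. An element $Z\in\fk$ acts on $S$ by $\frac14\sum_{a\geq0}\cl([Z,P_a])\cl_a$. Let $E_\lambda$ be an irreducible $\fk$-module with highest weight $\lambda$, such that $V=E_\lambda\otimes S$ integrates to $K$. Put
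\[
V^\pm=E_\lambda\otimes S^\pm,\qquad \mathcal A_\lambda=\Delta_\fk\ch E_\lambda=\sum_{w\in W_K}\det(w)\,e^{w(\lambda+\rho_\fk)} .
\]

\begin{proposition}\label{dirac}
One has $D(V^+)-D(V^-)=\pm(\mathcal A_\lambda-\theta\mathcal A_\lambda)$, with a sign independent of $\lambda$.
\end{proposition}

\begin{proof}
On functions $f:G\to V$ with $f(kg)=kf(g)$, consider the Dirac operator
\[
\mathcal Df(g)=\sum_{a\geq0}\cl_a\frac d{dx}\Big|_{x=0}f(\exp(xP_a)g).
\]
It commutes with right translations. Parthasarathy's formula \cite{p} reads $\mathcal D^2=\Omega+|\rho_\fg|^2-|\lambda+\rho_\fk|^2$.

Let $f=e_\nu(\cdot)v$ and $\tilde f(g)=\int_{\bar N}f(g\bar n)\,d\bar n$. Then $R(Y_i)\tilde f=0$ and $R(H)\tilde f=(\rho-\nu)\tilde f$. Put $A=\rho\cl_0+\sum_{i\geq1}\cl_iZ_i$, acting on $V$. As $P_i=\sqrt2X_i-Z_i=\sqrt2Y_i+Z_i$, we obtain
\[
\mathcal Df(e)=-(\nu\cl_0+A)v,\qquad \mathcal D\tilde f(e)=-(\nu\cl_0-A)C_V(\nu)v .
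\]
Consequently
\begin{equation}\label{first}
C_V(\nu)(\nu\cl_0+A)=(\nu\cl_0-A)C_V(\nu).
\end{equation}

We first simplify $A$. Let $\omega(X,Y,Z)=B([X,Y],Z)$. The action of the $Z_i$ on $S$ contributes
\[
-\frac14\sum_{i\geq1}\sum_{a,b\geq0}\omega(Z_i,P_a,P_b)\,\cl_i\cl_a\cl_b .
\]
Since $[Z_i,H]=-n_iP_i$, the terms with $a=0$ or $b=0$ add up to $-\rho\cl_0$. Since $[Z_i,P_i]=n_iH$, the other terms with a repeated index vanish. Moreover $\omega$ vanishes on $\fn$, which contains the $Z_i+P_i$. So the cyclic sum of $\omega(Z_i,P_a,P_b)$ equals $-\omega(Z_i,Z_a,Z_b)$ for $i,a,b\geq1$. Therefore
\begin{equation}\label{cubic}
A=\sum_{i\geq1}Z_i\otimes\cl_i+\frac1{12}\sum_{i,a,b\geq1}\omega(Z_i,Z_a,Z_b)\,1\otimes\cl_i\cl_a\cl_b .
\end{equation}
This is the cubic Dirac operator of $(\fk,\fm)$ (see \cite{k}). Traces like the one needed below occur in Goette's work on $\eta$-invariants \cite{g}.

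By \eqref{cubic}, $A$ anticommutes with $\cl_0$. The operator $T=\cl_0A$ preserves $V^\pm$ and commutes with $\fm$. For $v\in V^\mu$, the Casimir element acts on $f$ by $\nu^2+|\mu+\rho_\fm|^2-|\rho_\fg|^2$. So Parthasarathy's formula gives
\[
T^2=-A^2=|\lambda+\rho_\fk|^2-|\mu+\rho_\fm|^2\quad\text{on }V^\mu .
\]
Also, \eqref{first} gives
\[
\frac{d_{V^+}(\mu,\nu)}{d_{V^-}(\mu,\nu)}=\frac{\det(\nu+T)}{\det(\nu-T)}\quad\text{on }(V^+)^\mu .
\]
It follows that $u=D(V^+)-D(V^-)$ is a finite sum, is odd under $\theta$, and is supported on the quadric $(\Lambda,\Lambda)=|\lambda+\rho_\fk|^2$. The same is true of $\mathcal A_\lambda-\theta\mathcal A_\lambda$. Over each $\eta\in\ft^*$ the quadric has only two points $\eta\pm a\alpha$, possibly equal. So an element with these properties, viewed as a function on $\fh$, is determined by the restriction to $\ft$ of its derivative $\partial_H$. For $Y\in\ft$, the last formula gives
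\[
\partial_Hu(Y)=2\Delta_\fm(Y)\tr(e^YT|_{V^+})=\Delta_\fm(Y)\str_V(e^YT),
\]
where $\str$ is the supertrace and we used $\cl_0T\cl_0=-T$. It remains to show that this equals $\pm2\,\partial_H\mathcal A_\lambda(Y)$.

Write $S=S_0\otimes S'$, where $S_0$ is the spin module of the plane $\langle P_0,P_1\rangle$. Then $\ft$ acts only on $S'$. Only the terms of $T$ containing $\cl_0\cl_1$ contribute to the supertrace, and $\str_{S_0}(\cl_0\cl_1)=\pm2i$. By \eqref{cubic}, these terms are
\[
\cl_0\cl_1(Z_1\otimes1+1\otimes\zeta),\qquad \zeta=\frac14\sum_{a,b\geq2}\omega(Z_1,Z_a,Z_b)\,\cl_a\cl_b .
\]
The map $P_a\mapsto Z_a$ is $\ft$-equivariant. Under it, $\zeta$ is the spin lift of the compression of $\ad Z_1$ to $\mathfrak q=\langle Z_a:a\geq2\rangle$. Hence, with $\vartheta(x)=\str_{S'}e^{Y+x\zeta}$,
\[
\str_V(e^YT)=\pm2i\,\frac d{dx}\Big|_{x=0}\Big(\ch E_\lambda(Y+xZ_1)\,\vartheta(x)\Big).
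\]
The supertrace of a spin rotation is the product of $e^{\eta/2}-e^{-\eta/2}$ over half of its weights. So $\vartheta(0)=\pm\Delta_\fk(Y)/\Delta_\fm(Y)$, and for $Y$ in general position
\[
\frac{\vartheta'(0)}{\vartheta(0)}=-\frac12\tr_{\mathfrak q}\Big(\frac{e^{\ad Y}}{1-e^{\ad Y}}\,\ad Z_1\Big).
\]
The logarithmic derivative of $\Delta_\fk(Y+xZ_1)$ at $0$ is the same expression, with the trace taken on $(\fm\ominus\ft)\oplus\mathfrak q$. The additional diagonal block is zero, since $B([Z_1,\fm],\fm)=0$. Thus
\[
\Delta_\fm(Y)\str_V(e^YT)=\pm2i\,\partial_{Z_1}\mathcal A_\lambda(Y)=\pm2\,\partial_H\mathcal A_\lambda(Y).
\]
None of the signs depends on $\lambda$.
\end{proof}

\section{The determinant formula and Cohn's conjecture}

In the equal rank case, let $\Delta_\fp=\ch S^+-\ch S^-$. Up to sign, it is the product of $e^{\gamma/2}-e^{-\gamma/2}$ over the positive noncompact roots. Put
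\[
\delta=\pm\Delta_\fk/\Delta_\fp,
\]
with the sign for which $(e^{\beta/2}-e^{-\beta/2})\delta$ restricts to $\Delta_\fm$ on $\ft$. This choice is possible because $\fk/\fm\simeq\fp/\fa$ as $\ft$-modules.

\begin{theorem}\label{det}
For every $K$-module $E$ and every dominant $\mu$,
\[
d_E(\mu,\nu)=\prod_a\Gamma\Big(\frac{\nu+a}2\Big)^{-n_E(\mu,a)},
\]
where $n_E(\mu,a)$ is the coefficient of $e^{\mu+\rho_\fm+a\alpha}$ in
\begin{equation}\label{master}
(1-e^{2\alpha})\Bigg[\sum_{\gamma\in\Delta(\fn)}\frac{\pi_\gamma(\Delta_\fm\chi_E)}{e^{\tilde\gamma}-1}\ +\ \theta(\delta\ch E)-\delta\ch E\Bigg].
\end{equation}
This expression belongs to $\mathbb Z[\fh^*]$. The two terms containing $\delta$ are omitted when $K$ and $G$ have different ranks.
\end{theorem}

\begin{proof}
By \eqref{gamma} and \eqref{coef}, we must show that the bracket equals $D(E)$.

If the ranks differ, some nonzero $F\in\mathcal R(G)$ restricts to zero on $K$, since $\mathcal R(G)$ has the larger transcendence degree. Proposition \ref{linear} gives $\ch F\cdot(D-\Sigma)(E)=0$. Hence $D=\Sigma$.

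Suppose that the ranks are equal. The elements $V^+-V^-$ of Section 5 span an ideal $\mathcal I$ of $\mathcal R(K)$. It is nonzero, as one sees by taking $E_\lambda\subset S^*$. The map $\Sigma$ vanishes on $\mathcal I$, because $\cl_0$ is an $\fm$-isomorphism from $V^+$ to $V^-$. Also $\delta\ch(V^+-V^-)=\pm\mathcal A_\lambda$. By Proposition \ref{dirac}, there is a fixed sign $\varepsilon$ such that
\begin{equation}\label{sign}
(D-\Sigma)(E)=\varepsilon\big(\theta(\delta\ch E)-\delta\ch E\big)
\end{equation}
for $E\in\mathcal I$. Both sides are $\mathcal R(G)$-linear. The domain $\mathcal R(K)$ is integral over $\mathcal R(G)$, so $\mathcal I$ contains a nonzero element $F$ of $\mathcal R(G)$. Apply \eqref{sign} to $E\otimes F$ and cancel $\ch F$. This proves \eqref{sign} for all $E$.

To find $\varepsilon$, take $E$ trivial. By \eqref{gk},
\[
D(E)=\Delta_\fm\,\frac{e^{\rho\alpha}+e^{(1+m_1/2)\alpha}-1-e^\alpha}{1-e^{2\alpha}},
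\]
which has no pole along $\ft$. In $\Sigma(E)$ only the term $\gamma=\beta$ has such a pole. Since $\tilde\beta=\beta/2$, its polar part is $2\Delta_\fm/\beta$. The polar part of $\theta\delta-\delta$ is $-2\Delta_\fm/\beta$. Hence $\varepsilon=1$.
\end{proof}

In the next statement, rationality refers to the rational structures defined by the weight lattices.

\begin{corollary}[Cohn's conjecture]\label{cohn}
There are finitely many signs $\varepsilon_i$ and rational affine maps $\Lambda_i(\lambda,k)$, with $k\in\mathbb N^{r_i}$ and values in $\fh^*$, which depend only on $G$ and have the following property. For the $K$-type $E$ of highest weight $\lambda$,
\[
d_E(\mu,\nu)=\prod_i\ \prod_{k\,:\ \Lambda_i(\lambda,k)|_\ft=\mu+\rho_\fm}\Gamma\Big(\frac{\nu+\Lambda_i(\lambda,k)(H)}2\Big)^{\varepsilon_i},
\]
and each product is finite. In particular, the constants in the Gamma factors are rational and are affine functions of the highest weight.
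\end{corollary}

\begin{proof}
Insert Weyl's character formula for $E$ in \eqref{master}. This is permitted for $\chi_E$ too, since no root of $\fk$ vanishes on $\ft$. The only denominators involving $\alpha$ alone are $e^{\beta/2}-1$ and $e^{\beta/2}-e^{-\beta/2}$. They occur in different terms, and each divides $1-e^{2\alpha}$. So \eqref{master} is a sum, over a finite set independent of $\lambda$, of terms
\[
\pm\,e^{\ell(\lambda)}\prod_m(1-e^{\eta_m})^{-1},
\]
where $\ell$ is a rational affine map and the $\eta_m$ are fixed rational forms with $\eta_m|_\ft\neq0$.

Choose an element of $\ft$ on which all the $\eta_m$ are real and nonzero. Using $(1-e^\eta)^{-1}=-e^{-\eta}(1-e^{-\eta})^{-1}$, we may suppose that they are all positive on it. Expand the geometric series. The exponents are $\ell(\lambda)+\sum k_m\eta_m$, and only finitely many have a prescribed restriction to $\ft$.
\end{proof}

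Now let $G$ have arbitrary real rank. For an indivisible positive restricted root $\alpha$, let $G_\alpha$ be the rank one subgroup generated by the root spaces of $\pm\alpha$ and $\pm2\alpha$. Its complexification is a semisimple normal subgroup of a Levi subgroup, so it is simply connected. Put $K_\alpha=K\cap G_\alpha$, $M_\alpha=M\cap G_\alpha$ and $\nu_\alpha=(\nu,\alpha)/(\alpha,\alpha)$. Write $C^\alpha$ and $d^\alpha$ for the objects attached to $G_\alpha$.

The product formula (\cite{s}, \cite[Ch.\ VII]{kn}) states that, with a suitable Haar measure,
\begin{equation}\label{product}
C_E(\nu)=C_E^{\alpha_l}(\nu_{\alpha_l})\cdots C_E^{\alpha_1}(\nu_{\alpha_1}),
\end{equation}
where the roots are listed along a minimal gallery from the positive chamber to its opposite. Each factor commutes with $M$.

\begin{theorem}\label{higher}
For every connected linear semisimple group, $C_E$ is given by \eqref{product} and \eqref{formula}. On the isotypic component $E_\sigma$ of an irreducible representation $\sigma$ of $M$,
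\[
\det\big(C_E(\nu)|_{E_\sigma}\big)=\prod_\alpha\prod_{E',\mu}d^\alpha_{E'}(\mu,\nu_\alpha)^{m_\alpha(E',\mu)} .
\]
Here $E'$ runs over the $K_\alpha$-types of $E$, the $m_\alpha(E',\mu)$ are nonnegative integers depending only on $\sigma$ and on $E|_{K_\alpha M}$, and $d^\alpha_{E'}$ is given by Theorem \ref{det}. The constants in the Gamma factors are therefore rational, and are affine in the highest weights of the $E'$.
\end{theorem}

\begin{proof}
Fix $\alpha$. It suffices to decompose $E_\sigma$ into subspaces on each of which $C^\alpha_E$ acts as it does on some $(E')^\mu$.

For $G_\alpha$ of type $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$, the spaces $(E')^\mu$ have dimension at most one. The operators $C_E^\alpha(\nu_\alpha)$ are then simultaneously diagonalizable, with eigenvalues $d^\alpha_{E'}(\mu,\nu_\alpha)$. The invariant subspace $E_\sigma$ is a sum of eigenlines.

In the remaining cases, $\mathfrak{sp}(n,1)$ with $n\geq2$ and $\mathfrak f_{4(-20)}$, all automorphisms are inner and $M_\alpha$ is connected. So each element of $M$ acts on $G_\alpha$ like an element of $M_\alpha$, and commutes with $\mathcal U=U(\fk_\alpha)^{M_\alpha}$. Thus $E_\sigma$ is a $\mathcal U$-submodule of $E$. The $\mathcal U$-module $E$ is semisimple, with simple constituents $(E')^\mu$. Finally $C_E^\alpha$ lies in the image of $\mathcal U$, being an $M_\alpha$-invariant element of the span of $K_\alpha$. This gives the decomposition.
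\end{proof}

\section{Final remarks}

\noindent
{\bf 1.} For $G=SL(2,\mathbb C)$, one has $\Delta(\fn)=\{\alpha\pm\epsilon\}$ and $\Delta_\fm=1$. For the $K$-type of spin $l$, the bracket in \eqref{master} is
\[
\sum_{k=-l}^l\Big(\frac{e^{k(\epsilon-\alpha)}}{e^\epsilon-1}+\frac{e^{k(\epsilon+\alpha)}}{e^{-\epsilon}-1}\Big).
\]
Taking the coefficient of $e^{m\epsilon}$ recovers the classical value
\[
d_E(m\epsilon,\nu)=2\,\frac{\Gamma(\nu+m)\,\Gamma(\nu-m)}{\Gamma(\nu+l+1)\,\Gamma(\nu-l)} .
\]

\medskip
\noindent
{\bf 2.} For $F_{4(-20)}$, use standard coordinates, with $\alpha=\frac12\epsilon_1$ and $\rho_\fm=(0,\frac52,\frac32,\frac12)$. Let $F$ have dimension $26$. The $M$-type of dimension $7$, with highest weight $\epsilon_2$, occurs once in $F$. It lies in $F_0$ and in the $K$-type $\fp$. In \eqref{Q}, only the roots $\epsilon_1-\epsilon_2$ and $\frac12(1,-1,\pm1,\pm1)$ act nontrivially on its highest vector. They contribute $t/(t+1)$ for $t=\frac{\nu+1}2,\frac{\nu+3}2,\dots,\frac{\nu+9}2$. The product telescopes, and $C_\fp(\nu)$ acts on this $M$-type by $\frac{\nu+1}{\nu+11}\,c(\nu)$.

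\medskip
\noindent
{\bf 3.} Formula \eqref{formula} uses a $G$-module containing the $K$-type, whereas \eqref{master} uses only its character. We have treated minimal parabolic subgroups of linear groups. No determinant formula is claimed here for other parabolic subgroups or for nonlinear covers.

\begin{thebibliography}{99}\footnotesize

\bibitem{ast} R. M. Asherova, Yu. F. Smirnov and V. N. Tolstoy, \emph{Description of a class of projection operators for semisimple complex Lie algebras}, Math. Notes 26 (1979), 499--504.

\bibitem{bv} D. Barbasch and D. A. Vogan, \emph{Reducibility of standard representations}, Bull. Amer. Math. Soc. 11 (1984), 383--385.

\bibitem{boo} T. Branson, G. \'Olafsson and B. \O rsted, \emph{Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup}, J. Funct. Anal. 135 (1996), 163--205.

\bibitem{c} L. Cohn, \emph{Analytic theory of the Harish-Chandra $C$-function}, Lecture Notes in Math. 429, Springer, 1974.

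\bibitem{ekm} M. Eguchi, S. Koizumi and M. Mamiuda, \emph{The expressions of the Harish-Chandra $C$-functions of semisimple Lie groups $Spin(n,1)$, $SU(n,1)$}, J. Math. Soc. Japan 51 (1999), 955--985.

\bibitem{ev} P. Etingof and A. Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. 167 (2002), 74--127.

\bibitem{g} S. Goette, \emph{Equivariant $\eta$-invariants on homogeneous spaces}, Math. Z. 232 (1999), 1--42.

\bibitem{h1} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{h2} S. Helgason, \emph{Spherical functions on Riemannian symmetric spaces}, arXiv:1707.06124.

\bibitem{j} J. C. Jantzen, \emph{Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. 226 (1977), 53--65.

\bibitem{jo} K. D. Johnson, \emph{Composition series and intertwining operators for the spherical principal series II}, Trans. Amer. Math. Soc. 215 (1976), 269--283.

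\bibitem{jw} K. D. Johnson and N. R. Wallach, \emph{Composition series and intertwining operators for the spherical principal series I}, Trans. Amer. Math. Soc. 229 (1977), 137--173.

\bibitem{kn} A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem{k} B. Kostant, \emph{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. 100 (1999), 447--501.

\bibitem{p} R. Parthasarathy, \emph{Dirac operator and the discrete series}, Ann. of Math. 96 (1972), 1--30.

\bibitem{s} G. Schiffmann, \emph{Int\'egrales d'entrelacement et fonctions de Whittaker}, Bull. Soc. Math. France 99 (1971), 3--72.

\bibitem{sv} B. Speh and D. A. Vogan, \emph{Reducibility of generalized principal series representations}, Acta Math. 145 (1980), 227--299.

\bibitem{sr} J. Stokman and N. Reshetikhin, \emph{$N$-point spherical functions and asymptotic boundary KZB equations}, Invent. Math. 229 (2022), 1--86.

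\bibitem{t} S. Tanaka, \emph{On the representation of the determinant of Harish-Chandra's $C$-function of $SL(n,\mathbb R)$}, Pacific J. Math. 153 (1992), 343--368.

\bibitem{tv} V. Tarasov and A. Varchenko, \emph{Difference equations compatible with trigonometric KZ differential equations}, Int. Math. Res. Not. (2000), 801--829.

\bibitem{vw} D. A. Vogan and N. R. Wallach, \emph{Intertwining operators for real reductive groups}, Adv. Math. 82 (1990), 203--243.

\bibitem{w} N. R. Wallach, \emph{On Harish-Chandra's generalized $C$-functions}, Amer. J. Math. 97 (1975), 386--403.

\end{thebibliography}

\end{document}
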